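# OBSTRUCTIONS TO SEQUENTIAL COHEN–MACAULAYNESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wachs asked whether there are only finitely many minimal nonshellable simplicial complexes in each dimension. We prove that the answer is yes in every dimension when shellability is replaced by sequential Cohen–Macaulayness, in either the homological or the homotopical sense. A $d$-dimensional obstruction has at most $d+2+\sum_{i=1}^{d+1}\lceil\log_2 i\rceil$ vertices. This bound is exact for $d\le 3$ and is within a logarithmic factor of the truth for all $d$. We also show that hereditary partitionability does not imply sequential Cohen–Macaulayness, already in dimension 3.

&nbsp;

A theorem of Wachs [Wa] says that a nonshellable 2-dimensional simplicial complex always has a nonshellable induced subcomplex with at most 7 vertices. It was prompted by the result of Billera and Myers [BM] that 4 vertices suffice for order complexes of posets. Call a complex an *obstruction* to a property if it lacks the property while all its proper induced subcomplexes have it. Wachs asked whether each dimension contains only finitely many obstructions to shellability, and if so, how many vertices they can have.

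Hachimori and Kashiwabara [HK] listed the obstructions to shellability of dimension at most 2. They showed that these are also precisely the obstructions to sequential Cohen–Macaulayness and to partitionability in those dimensions. Woodroofe determined the obstructions that are flag complexes [Wo1], and showed that for the finiteness question it suffices to consider obstructions whose proper links are shellable [Wo2].

In this note we solve the Cohen–Macaulay form of Wachs's problem in all dimensions. Let
$$s(m)=\sum_{i=1}^{m}\lceil\log_2 i\rceil\qquad\text{and}\qquad N(d)=d+2+s(d+1).$$
For $d=1,2,3,4,5$ the values of $N(d)$ are $4,7,10,14,18$, and in general $N(d)\le (d+1)\lceil\log_2(d+1)\rceil+2$. We prove that a $d$-dimensional obstruction to sequential Cohen–Macaulayness has at most $N(d)$ vertices (Theorems 5 and 8). We do not settle the problem for shellability itself. What we obtain for shellability is that a complex whose induced subcomplexes on at most $N(d)$ vertices are shellable is sequentially homotopy Cohen–Macaulay. We also show that the agreement found in [HK] between the three kinds of obstruction ends in dimension 3.

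All complexes are finite, and shellability is meant in the nonpure sense of [BW]. We write $K(U)$ for the subcomplex of $K$ induced by $U$. Homology is reduced and is taken over a fixed field $\Bbbk$ unless we say otherwise. A pure complex is *Cohen–Macaulay* if the link of each face, including the empty face, has no homology below its dimension. It is *homotopy Cohen–Macaulay* if each link of dimension $e$ is $(e-1)$-connected. The *pure $i$-skeleton* of $K$ is the subcomplex generated by the $i$-dimensional faces, and $K$ is *sequentially (homotopy) Cohen–Macaulay* if all its pure skeleta are (homotopy) Cohen–Macaulay; see [D] and [BWW]. Shellable complexes are sequentially homotopy Cohen–Macaulay, and these in turn are sequentially Cohen–Macaulay over every field.

We begin with a lower bound. The $d$-dimensional flag obstructions are independence complexes of cycles and have at most $2d+3$ vertices [Wo1]. Skeleta of such complexes give larger obstructions.

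**Proposition 1.** *For each $d\ge1$ there is a $d$-dimensional complex $K_d$ with $3d+1$ vertices that is an obstruction to shellability, to sequential homotopy Cohen–Macaulayness, and to sequential Cohen–Macaulayness over every field.*

*Proof.* Let $K_d$ consist of the independent sets of size at most $d+1$ in the cycle of length $3d+1$. A maximal independent set is dominating, and a vertex dominates only three vertices. So every maximal independent set has at least $d+1$ elements, and $K_d$ is pure of dimension $d$. Kozlov [K] showed that the full independence complex of this cycle is homotopy equivalent to $S^{d-1}$. Since $K_d$ is its $d$-skeleton, $\tilde H_{d-1}(K_d)\ne0$ over every field. Hence $K_d$ has none of the three properties.

A proper induced subcomplex of $K_d$ is a skeleton of the independence complex of a disjoint union of paths. Independence complexes of chordal graphs are shellable [VV], and skeleta of shellable complexes are shellable [BW, Theorem 2.9]. ∎

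The complex $K_1$ is a pair of disjoint edges, and $K_2$ is the 7-vertex Möbius strip of [Wa].

The difficulty in finding an upper bound is that pure skeleta do not commute with restriction. A face can lie inside $U$ while all the $i$-faces containing it have vertices outside $U$. We shall keep track of the vertices that are needed by means of the syzygies of a monomial ideal.

We use the following notation. Let $\mathcal F$ be a family of $r$-element subsets of a finite set $V$, and let $\langle\mathcal F\rangle$ be the complex it generates. Write $\tilde H_j(\mathcal F)$ for $\tilde H_j(\langle\mathcal F\rangle)$, and call $\mathcal F$ (homotopy) Cohen–Macaulay if $\langle\mathcal F\rangle$ is. By convention the empty family has both properties and has zero homology. For $W,\sigma\subseteq V$ let
$$\mathcal F(W)=\{F\in\mathcal F\mid F\subseteq W\},\qquad \mathcal F/\sigma=\{F\setminus\sigma\mid \sigma\subseteq F\in\mathcal F\}.$$
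The family $\mathcal F/\sigma$ has ground set $V\setminus\sigma$ and generates the link of $\sigma$. For $W\subseteq V\setminus\sigma$ we have
$$(\mathcal F/\sigma)(W)=\mathcal F(W\cup\sigma)/\sigma. \tag{1}$$
So $(\mathcal F/\sigma)(W)$ is (homotopy) Cohen–Macaulay whenever $\mathcal F(W\cup\sigma)$ is.

Let $S=\Bbbk[x_v\mid v\in V]$, graded by $\mathbb N^V$. We identify squarefree degrees with subsets of $V$ and put $x_F=\prod_{v\in F}x_v$. Let $I(\mathcal F)=(x_F\mid F\in\mathcal F)$ be the facet ideal [F]. For $m\ge1$, call $U\subseteq V$ an *$m$-support* of $\mathcal F$ if
$$\operatorname{Tor}^S_{m-1}(I(\mathcal F),\Bbbk)_U\neq0 .$$
The 1-supports are the members of $\mathcal F$. The degree $U$ part of the Koszul complex of $I(\mathcal F)$ involves only monomials dividing $x_U$. Hence $U$ is an $m$-support of $\mathcal F$ if and only if it is an $m$-support of $\mathcal F(U)$, and the choice of ground set containing $U$ does not matter. In particular, every support contains a member of $\mathcal F$. See [MS] for the basic facts about multigraded resolutions.

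Supports can be taken apart in two ways. The first is the subadditivity theorem of Adiprasito, Björner, Hakavuori, Margaritis and Welker [ABHMW]. We include a proof for completeness.

**Lemma 2** ([ABHMW]). *Let $a,b\ge1$. Every $(a+b)$-support of $\mathcal F$ is the union of an $a$-support and a $b$-support.*

*Proof.* We may assume that $I=I(\mathcal F)$ is neither $0$ nor $S$. Take the minimal multigraded free resolution of $S/I$ with a homogeneous basis. The degrees of the basis elements are squarefree, and we call them *labels*. Setting all variables equal to 1 gives a complex $L$ of vector spaces with a labeled basis. The space $L_0$ has a single basis element $1$, with label $\emptyset$. For $m\ge1$ the labels occurring in $L_m$ are exactly the $m$-supports. By minimality, the boundary of a basis element involves only basis elements with strictly smaller labels.

Let $L(W)$ be the subcomplex spanned by the basis elements with labels contained in $W$. It is isomorphic to the degree $W$ part of the resolution. So it is exact if $W$ contains a member of $\mathcal F$. Let $M=L\otimes_\Bbbk L$, and label $e\otimes e'$ by the union of the labels of $e$ and $e'$. Then $M(W)=L(W)\otimes L(W)$ is exact for the same sets $W$.

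In both $L$ and $M$, the label of each basis element of positive homological degree contains a member of $\mathcal F$. Hence, by exactness, we can construct the following maps one basis element at a time, in order of homological degree:

(i) a chain map $\mu\colon M\to L$ with $\mu(e\otimes1)=e$ for all $e$, and $\mu(M(W))\subseteq L(W)$ for all $W$;

(ii) a linear map $h\colon L\to M$ of degree 1 with $h(1)=0$, with $h(L(W))\subseteq M(W)$ for all $W$, and with $(\partial h+h\partial)(e)=e\otimes1-1\otimes e$ for all $e$.

Now let $e$ be a basis element of $L_{a+b}$ with label $U$. Let $\bar L$ and $\bar M$ be the quotients of $L(U)$ and $M(U)$ by the span of the basis elements whose labels are properly contained in $U$. The differential of $\bar L$ is zero, and $\mu$ induces a chain map $\bar M\to\bar L$ sending $e\otimes1$ to $e\ne0$. So $e\otimes1$ is not a boundary in $\bar M$. On the other hand $h(\partial e)$ vanishes in $\bar M$, so the image $y$ of $h(e)$ satisfies
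$$\partial y=e\otimes1-1\otimes e .$$

The complex $\bar M$ is bigraded, with $\bar M_{p,q}$ the image of $L_p(U)\otimes L_q(U)$. Let $y'$ be the sum of the components of $y$ with $p>a$. Then $\partial y'$ agrees with $\partial y$ in bidegrees with $p>a$, and it vanishes in bidegrees with $p<a$. Therefore $\partial y'-e\otimes1$ lies in $\bar M_{a,b}$. It is nonzero because $e\otimes1$ is not a boundary. Thus $\bar M_{a,b}\ne0$, which says that $U$ is the union of an $a$-support and a $b$-support. ∎

Lemma 2 by itself gives only the bound $mr$ on the size of an $m$-support. The second way of taking supports apart uses the homology of the restrictions of $\mathcal F$, and it lowers $r$.

**Lemma 3.** *Let $m\ge2$.*

(a) *Suppose that $\tilde H_j(\mathcal F(W))=0$ for all $W\subseteq V$ and all $j\le m-2$. If $U$ is an $m$-support of $\mathcal F$, then there is a nonempty $\sigma\subseteq U$ such that $U\setminus\sigma$ is an $m'$-support of $\mathcal F/\sigma$ for some $m'\le m$.*

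(b) *Suppose that the same groups vanish, with the single exception that $\tilde H_{m-2}(\mathcal F(V))\ne0$. Then there is a possibly empty $\sigma\subseteq V$ such that $V\setminus\sigma$ is an $m'$-support of $\mathcal F/\sigma$ for some $m'\le m$.*

*Proof.* Abbreviate $\operatorname{Tor}^S_p(-,\Bbbk)$ by $T_p(-)$. For $\sigma\subseteq V$ let
$$I_\sigma=(x_F\mid \sigma\subseteq F\in\mathcal F)=x_\sigma\, I(\mathcal F/\sigma).$$
Then $T_p(I_\sigma)_U\ne0$ if and only if $\sigma\subseteq U$ and $U\setminus\sigma$ is a $(p+1)$-support of $\mathcal F/\sigma$.

Let $C_i=\bigoplus_{|\sigma|=i}I_\sigma$. The inclusions $I_\sigma\subseteq I_{\sigma\setminus\{v\}}$, taken with the usual simplicial signs, make
$$C:\quad\cdots\to C_2\to C_1\to C_0=I(\mathcal F)\to0$$
a complex of multigraded modules. Consider a degree $\alpha\in\mathbb N^V$, and let $W=\{v\mid\alpha_v>0\}$. In degree $\alpha$ the ideal $I_\sigma$ is one-dimensional if $\sigma$ is a face of $\langle\mathcal F(W)\rangle$, and is zero otherwise. So the degree $\alpha$ part of $C$ is the augmented chain complex of $\langle\mathcal F(W)\rangle$, and
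$$H_i(C)_\alpha=\tilde H_{i-1}(\mathcal F(W)).$$
Let $Z_i\subseteq C_i$ be the module of cycles, so that $Z_0=C_0$. Whenever $H_{i-1}(C)=0$ we have a short exact sequence
$$0\to Z_i\to C_i\to Z_{i-1}\to0. \tag{2}$$

In case (a), the sequence (2) is exact for $1\le i\le m$. This gives exact sequences
$$T_{m-i}(C_i)\to T_{m-i}(Z_{i-1})\to T_{m-i-1}(Z_i).$$
If $T_{m-i}(C_i)_U$ were zero for all these $i$, then $T_{m-1}(Z_0)_U$ would embed in $T_{-1}(Z_m)_U=0$. This is impossible since $U$ is an $m$-support. So $T_{m-i}(C_i)_U\ne0$ for some $1\le i\le m$, and (a) holds with $|\sigma|=i$ and $m'=m-i+1$.

In case (b), choose $z\in (Z_{m-1})_V$ that is not a boundary. Every element of $Z_{m-1}$ of degree $V\setminus\{v\}$ is a boundary, and hence so is its product with $x_v$. Therefore $z$ is a minimal generator of $Z_{m-1}$, and $T_0(Z_{m-1})_V\ne0$. The sequence (2) is exact for $1\le i\le m-1$, which gives exact sequences
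$$T_{m-i}(Z_{i-1})\to T_{m-1-i}(Z_i)\to T_{m-1-i}(C_i).$$
If $T_{m-1-i}(C_i)_V=0$ for all these $i$, then $T_{m-1}(C_0)_V$ maps onto $T_0(Z_{m-1})_V$ and so is nonzero. In any event $T_{m-1-i}(C_i)_V\ne0$ for some $0\le i\le m-1$, and (b) holds with $|\sigma|=i$ and $m'=m-i$. ∎

We now use the two lemmas in alternation. Lemma 3 reduces $r$ at no cost until $r<m$. At that point Lemma 2 halves $m$ at a cost of at most $m-1$ vertices. This leads to the recurrence that counts comparisons in merge sort,
$$s(m)=s(\lfloor m/2\rfloor)+s(\lceil m/2\rceil)+m-1\qquad(m\ge2). \tag{3}$$
To verify (3), sum the identity $\lceil\log_2 i\rceil=1+\lceil\log_2\lceil i/2\rceil\rceil$ over $2\le i\le m$. Note also that $s(m)-m+1$ is a nondecreasing function of $m$, whose first values are $0,0,1,2,4$.

**Theorem 4.** *Let $\mathcal F$ be a family of $r$-subsets of $V$ such that $\mathcal F(W)$ is Cohen–Macaulay for every $W\subseteq V$. Then every $m$-support of $\mathcal F$ has at most $r+s(m)$ elements.*

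*Proof.* We use induction on $m+r$. The case $m=1$ is clear. Let $m\ge2$ and let $U$ be an $m$-support.

Suppose first that $r<m$. By Lemma 2, $U$ is the union of a $\lfloor m/2\rfloor$-support and a $\lceil m/2\rceil$-support. By induction and (3),
$$|U|\le 2r+s(\lfloor m/2\rfloor)+s(\lceil m/2\rceil)=r+s(m)+(r-m+1)\le r+s(m).$$

Now suppose that $r\ge m$. Each nonempty $\mathcal F(W)$ generates a Cohen–Macaulay complex of dimension $r-1>m-2$, so Lemma 3(a) applies. Thus $U\setminus\sigma$ is an $m'$-support of $\mathcal F/\sigma$ for some $\sigma\ne\emptyset$ and $m'\le m$. The members of $\mathcal F/\sigma$ have $r-|\sigma|$ elements, and by (1) all restrictions of this family are Cohen–Macaulay. By induction,
$$|U|\le|\sigma|+(r-|\sigma|)+s(m')\le r+s(m).\qquad ∎$$

We can now prove the main result.

**Theorem 5.** *A $d$-dimensional obstruction to sequential Cohen–Macaulayness over $\Bbbk$ has at most $N(d)$ vertices.*

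*Proof.* Let $K$ be such an obstruction, with $n$ vertices. For some $k\le d+1$, the family $\mathcal G$ of $k$-element faces of $K$ is not Cohen–Macaulay. If $W$ is a proper subset of the vertex set, then $\mathcal G(W)$ is the family of $k$-element faces of $K(W)$, so it is Cohen–Macaulay.

Choose a face $\tau$ of $\langle\mathcal G\rangle$ whose link has homology below its dimension. Let $\mathcal F=\mathcal G/\tau$, let $V$ be the set of vertices of $K$ outside $\tau$, and let $r=k-|\tau|$. By (1), $\mathcal F(W)$ is Cohen–Macaulay for all $W\subsetneq V$. Let $j$ be least with $\tilde H_j(\mathcal F)\ne0$. Then $0\le j\le r-2$, and Lemma 3(b) applies with $j+2$ in place of $m$. So there is a set $\sigma$ such that $V\setminus\sigma$ is an $m$-support of $\mathcal F/\sigma$ for some $m\le j+2\le d+1$. For this $\sigma$, take $m$ as small as possible. We claim that
$$|V|\le 2r+s(m)-m+1. \tag{4}$$

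If $m=1$, then $V$ is a member of $\mathcal F$ and (4) is clear. If $m\ge2$, Lemma 2 gives $V\setminus\sigma=U_1\cup U_2$, where $U_1$ is a $\lfloor m/2\rfloor$-support and $U_2$ is a $\lceil m/2\rceil$-support of $\mathcal F/\sigma$. By the minimality of $m$, both are proper subsets of $V\setminus\sigma$. Hence by (1) the families $(\mathcal F/\sigma)(U_1)$ and $(\mathcal F/\sigma)(U_2)$ satisfy the hypothesis of Theorem 4. Since $U_1$ and $U_2$ are still supports of these families, with the same indices, we get
$$|V|\le|\sigma|+2(r-|\sigma|)+s(\lfloor m/2\rfloor)+s(\lceil m/2\rceil)\le 2r+s(m)-m+1 .$$
This proves (4).

Finally, $|\tau|+r\le d+1$ and $m\le d+1$, so
$$n=|\tau|+|V|\le 2(d+1)+s(d+1)-d=N(d).\qquad ∎$$

**Corollary 6.** *For each $d\ge1$ there are, up to isomorphism, only finitely many $d$-dimensional obstructions to sequential Cohen–Macaulayness. The largest has at least $3d+1$ and at most $N(d)$ vertices. For $d=1,2,3$ it has exactly $4,7,10$ vertices, respectively.* ∎

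*Remark.* The bound does not depend on the field. It also holds over $\mathbb Z$, since a complex is sequentially Cohen–Macaulay over $\mathbb Z$ if and only if it is so over every field.

The argument applies to Serre's condition $(S_\ell)$, $\ell\ge2$, as well. This condition asks that each link have no homology in degrees that are below both its dimension and $\ell-1$. For $m\le\ell$, the proof of Theorem 4 uses nothing more. So (4) shows that a family $\mathcal F$ of $r$-sets satisfies $(S_\ell)$ as soon as $\mathcal F(W)$ does for all $W$ with $|W|\le 2r+s(\ell)-\ell+1$.

To pass from homology to homotopy we have to control the fundamental group. A standard coning argument is enough for this.

**Lemma 7.** *Let $\mathcal F$ be a nonempty family of $r$-subsets of $V$, where $r\ge3$ and $|V|\ge2r+2$. If $\mathcal F(W)$ is homotopy Cohen–Macaulay for all $W\subsetneq V$, then $\langle\mathcal F\rangle$ is simply connected.*

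*Proof.* Any two members $F,F'$ lie in the connected complex $\langle\mathcal F(F\cup F')\rangle$, so $\langle\mathcal F\rangle$ is connected. Consider a closed edge path with vertices $v_i$, indexed cyclically. For each $i$ choose $F_i\in\mathcal F$ containing $v_{i-1}$ and $v_i$.

The link of $v_i$ in $\langle\mathcal F(F_i\cup F_{i+1})\rangle$ is Cohen–Macaulay and hence strongly connected. So $F_i$ and $F_{i+1}$ are joined by a sequence of members of $\mathcal F$ containing $v_i$, in which consecutive members share $r-1$ elements. Insert these members, repeating the vertex $v_i$ accordingly. We may then assume that $|F_i\cup F_{i+1}|\le r+1$ for all $i$.

Fix $B\in\mathcal F$ and $b\in B$. For each $i$ choose a path $\gamma_i$ from $b$ to $v_i$ in $\langle\mathcal F(B\cup F_i)\rangle$. Consider the loop that follows $\gamma_i$, goes from $v_i$ to $v_{i+1}$ inside $F_{i+1}$, and returns along $\gamma_{i+1}$. It lies in $\langle\mathcal F(B\cup F_i\cup F_{i+1})\rangle$. Since $|B\cup F_i\cup F_{i+1}|\le2r+1<|V|$, this complex is homotopy Cohen–Macaulay of dimension at least 2, so the loop is null-homotopic. The product of these loops is freely homotopic to the given closed path. ∎

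**Theorem 8.** *A $d$-dimensional obstruction to sequential homotopy Cohen–Macaulayness has at most $N(d)$ vertices.*

*Proof.* Let $K$ be a $d$-dimensional complex with $n>N(d)$ vertices, and suppose that all its proper induced subcomplexes are sequentially homotopy Cohen–Macaulay. We show that $K$ is too. By Theorem 5, $K$ is sequentially Cohen–Macaulay over every field, and hence over $\mathbb Z$.

Let $\mathcal G$ be the family of $k$-element faces of $K$, let $\tau$ be a face of $\langle\mathcal G\rangle$, and let $r=k-|\tau|$. The link $\langle\mathcal G/\tau\rangle$ has no integral homology in degrees at most $r-2$. If $r\le2$, this already says that it is $(r-2)$-connected. If $r\ge3$, then $d\ge2$, so $N(d)\ge2d+3$ and
$$n-|\tau|\ge 2(d+1)+2-|\tau|\ge 2r+2 .$$
By (1) and Lemma 7 the link is simply connected. By the Hurewicz theorem it is $(r-2)$-connected. ∎

Since $N$ is increasing, Theorem 8 has the following consequence for shellability.

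**Corollary 9.** *Let $K$ be a $d$-dimensional complex whose induced subcomplexes with at most $N(d)$ vertices are all shellable. Then $K$ and all its induced subcomplexes are sequentially homotopy Cohen–Macaulay. In particular, only finitely many $d$-dimensional obstructions to shellability fail to be sequentially homotopy Cohen–Macaulay.* ∎

We turn last to partitionability. A complex is *partitionable* if its set of faces is a disjoint union of intervals $[R,F]=\{\sigma\mid R\subseteq\sigma\subseteq F\}$, one for each facet $F$. Shellable complexes are partitionable. By [HK], if all induced subcomplexes of $K$ are partitionable, and $K$ is flag or has dimension at most 2, then $K$ is shellable. How far this extends was left open in [HK]; see also [H]. The complex $K_3$ of Proposition 1 shows that it fails in the next dimension.

**Proposition 10.** *Every induced subcomplex of $K_3$, including $K_3$ itself, is partitionable, although $K_3$ is not sequentially Cohen–Macaulay.*

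*Proof.* By Proposition 1 we need only partition $K_3$. Its faces are the independent sets of size at most 4 in the cycle on $\mathbb Z/10\mathbb Z$. Call a face *mixed* if it has both even and odd vertices. The cyclic sequence of gaps of a mixed face is one of
$$(3,7),\ (2,3,5),\ (3,3,4),\ (2,2,3,3);\qquad (5,5),\ (2,5,3),\ (2,3,2,3).$$
The faces of the first four types are partitioned by the ten intervals
$$[\{i+4,i+7\},\ \{i,i+2,i+4,i+7\}],\qquad 0\le i\le9. \tag{5}$$
Those of the last three types are partitioned by the five intervals
$$[\{i+2,i+7\},\ \{i,i+2,i+5,i+7\}],\qquad 0\le i\le4.$$

For odd $i$, enlarge the interval (5) by lowering its bottom to $\{i+4\}$. This adds the faces $\{i+4\}$, $\{i+2,i+4\}$, $\{i,i+4\}$ and $\{i,i+2,i+4\}$. Among the faces with only odd vertices, we have now covered each vertex, each edge, and five of the ten triangles exactly once. The remaining nonempty ones are partitioned by the intervals
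$$[\{i,i+2,i+6\},\ \{i,i+2,i+4,i+6\}],\qquad i\text{ odd}.$$
The faces with only even vertices, including the empty face, form the boundary of a 4-simplex. This complex is shellable and hence partitionable, and its facets are facets of $K_3$. ∎

Taking cones gives complexes with the same two properties in every higher dimension.

The upper and lower bounds of Corollary 6 first differ when $d=4$, where the largest obstruction has either 13 or 14 vertices. The logarithm comes from Theorem 4, where we allowed the two supports given by Lemma 2 to be disjoint, and both of maximal size, at every stage of the recursion. We know of no examples in which this happens for large $m$.

**Problem.** *Does every $d$-dimensional obstruction to sequential Cohen–Macaulayness have at most $3d+1$ vertices?*
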